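\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\G{\Gamma}
\def\D{\Delta}
\DeclareMathOperator{\ord}{ord}

\title{Intersections of subgroups of unequal sizes and the fourth moment of Heilbronn's sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}Annotation.\end{center}

{\it\small We show that the group of $p$th powers modulo $p^2$ has additive energy at most $p^{175/72+o(1)}$. This gives a new bound for the fourth moment of Heilbronn's exponential sum. The same exponent holds for subgroups of $\F_p^*$ of order at most $\sqrt p$. We also improve Stepanov's bound for the intersection of a subgroup with an additive shift of a much larger one.}

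\section{Introduction}

Let $p$ be an odd prime. The estimate $|G\cap(G+\mu)|\ll|G|^{2/3}$, for $\mu\ne0$ and a subgroup $G\subseteq\F_p^*$ of order $O(p^{3/4})$, is due to Garcia and Voloch \cite{GV}. Several shifts were treated in \cite{SV}. Shkredov, Solodkova and Vyugin \cite{SSV} allowed the subgroups to differ. For distinct nonzero $\mu_i$, and under restrictions on the orders, they proved
\begin{equation}\label{old}
|G_0\cap(G_1+\mu_1)\cap\dots\cap(G_k+\mu_k)|\ll_k(|G_0|\cdots|G_k|)^{\frac1{2k+1}}.
\end{equation}
Recently Cochrane \cite{C} went below the exponent $1/2$ when the number of shifts is a suitable power of the order of the group. Our first result concerns a single shift.

\begin{theorem}\label{t:shift}
Let $G_0,G_1\subseteq\F_p^*$ be subgroups with $|G_0|\le|G_1|\le\sqrt p$, and let $\mu\ne0$. Then
$$|G_0\cap(G_1+\mu)|\ll|G_0|^{\frac23}|G_1|^{\frac17}\log^{O(1)}(2|G_1|).$$
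\end{theorem}

This is stronger than the case $k=1$ of (\ref{old}) once $|G_1|>|G_0|^{7/4+\varepsilon}$. It is nontrivial up to $|G_1|=|G_0|^{7/3-\varepsilon}$, whereas (\ref{old}) becomes trivial at $|G_1|=|G_0|^2$.

Our main subject is Heilbronn's sum
$$S(a)=\sum_{n=1}^pe^{2\pi ian^p/p^2}.$$
Its fourth moment is governed by the additive energy $\E(\G)$ of Heilbronn's subgroup
$$\G=\{n^p:1\le n\le p-1\}\subseteq\Z/p^2\Z.$$
Following Heath-Brown \cite{H}, Heath-Brown and Konyagin \cite{HK} obtained $\E(\G)\ll p^{5/2}$. The main result of \cite{SSV} is as follows.

\begin{theorem}[\cite{SSV}]
One has $\E(\G)\ll p^{32/13}\log^{14/13}p$, and hence $\sum_a|S(a)|^4\ll p^{58/13}\log^{14/13}p$.
\end{theorem}

For subgroups of $\F_p^*$ of order at most $\sqrt p$, the exponent $32/13=2.4615\ldots$ was lowered to $49/20=2.45$ in \cite{MRSS}. Pa\c sol and \c Turca\c s \cite{PT} have applied Lewko's incidence theorem \cite{L} to subgroups of $\G$. The thresholds stated in their Section 2 correspond, through their Theorem 7, to energy exponents above $2.447$; we have not examined the appendix in which these are derived. We obtain the exponent $175/72=2.4305\ldots$

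\begin{theorem}\label{t:main}
Let $\G$ be Heilbronn's subgroup, or a subgroup of $\F_p^*$ of order at most $\sqrt p$. Then
$$\E(\G)\ll|\G|^{\frac{175}{72}}\log^{O(1)}(2|\G|).$$
In particular,
$$\sum_{a\bmod p^2}|S(a)|^4\ll p^{\frac{319}{72}}\log^{O(1)}p.$$
\end{theorem}

The expected bound $\E(\G)\le|\G|^{2+o(1)}$ is not reached here.

We outline the proof. Join two elements of $\G$ if their difference is popular, and sort the cycles of length four in this graph by translation. An incidence bound shows that there are few classes. So there are many triples of cycles that are translates of one another. These give collinear triples in small Cartesian products, which we bound by incidences again. The outcome depends on how popular the diagonals of the cycles are. We control this by applying the positivity inequality behind Shkredov's eigenvalue method \cite{Sh} twice: to the usual kernel, and to the square of the adjacency matrix of the graph.

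The incidence bound modulo $p^2$ is needed for three unions of cosets, and is proved in Section \ref{s:step}. As in \cite{L} and \cite{CCS}, the auxiliary polynomial is made to vanish on whole curves.

\section{Definitions}

We work in $\F_p$ or in $\Z/p^2\Z$. For a set $S$ let $(S*S)(z)$ be the number of pairs in $S^2$ with sum $z$. For a group $\G$ of units put
$$r(z)=|\{(a,b)\in\G^2:a-b=z\}|,\qquad \E(\G)=\sum_zr(z)^2 .$$
A \emph{coset} always means a coset of $\G$ in the group of units. For two cosets put
$$N(U,U')=|\{z\in U:1-z\in U'\}|.$$
All implied constants are absolute. We write $X\lesssim Y$ for $X\ll Y\log^{O(1)}(2t)$, where $t$ is the order of the largest subgroup under discussion.

We use two external results. The first is due to Lewko \cite{L} and, independently, to Miao and Xie \cite{MX}.

\begin{theorem}\label{t:ST}
The number of incidences between $P$ points and $L$ lines in $\F_p^2$ is
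$$O\big((PL)^{2/3}+P+L+PL/p\big).$$
\end{theorem}

The second is a special case of a result of Corvaja and Zannier \cite[Corollary 2]{CZ}.

\begin{theorem}\label{t:CZ}
Let $H\subseteq\F_p^*$ be a subgroup with $|H|\le\sqrt p$. Let $g$ be a M\"obius transformation over $\F_p$ that is not of the form $cx$ or $c/x$. Then $|\{x\in H:g(x)\in H\}|\ll|H|^{2/3}$.
\end{theorem}

For $X,X'\subseteq\F_p$, let $\T(X,X')$ count the pairs consisting of an ordered triple of distinct elements of $X$ and one of $X'$ with the same ratio $(x_3-x_1)/(x_2-x_1)$.

\begin{lemma}\label{l:T}
If $P=|X||X'|\ge1$, then $\T(X,X')\ll P^2\log(2P)+P^3/p$.
\end{lemma}

\begin{proof}
We are counting collinear triples of $X\times X'$ on lines not parallel to the axes. Such a line contains at most $\sqrt P$ of the points. Put $k_0=C(1+P/p)$ with $C$ large. Lines with fewer than $k_0$ points contribute at most $k_0P^2$. For $k_0\le k\le\sqrt P$, Theorem \ref{t:ST} shows that $O(P^2/k^3)$ lines have at least $k$ points. Now sum over dyadic $k$.
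\end{proof}

\section{An intersection of two subgroups of $\F_p^*$}

We begin with two estimates of a familiar type (compare \cite{HK,SV}).

\begin{lemma}\label{l:field}
Let $\G\subseteq\F_p^*$ be a subgroup of order $t\le2\sqrt p$. For any $L$ distinct pairs of cosets,
\begin{equation}\label{H1}
\sum_{j=1}^LN(U_j,U_j')\ll(tL)^{2/3}+L .
\end{equation}
If $S$ is a union of $s$ cosets and $z_1,\dots,z_m$ lie in distinct cosets, then
\begin{equation}\label{H2}
\sum_{j=1}^m(S*S)(z_j)\ll(ts^2m)^{2/3}+s^2m .
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{H1}) take the points $\G\times\G$ and the $t^2L$ lines $ux+u'y=1$ with $(u,u')\in\bigcup U_j\times U_j'$. For (\ref{H2}) take the points $\G\times\bigcup z_j\G$ and the $t^2s^2$ lines $y=\alpha x+\beta$ with $\alpha,\beta\in S$. In each case the number of incidences is $t^2$ times the sum in question, and Theorem \ref{t:ST} applies.
\end{proof}

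\begin{proof}[Proof of Theorem \ref{t:shift}]
Put $h=|G_0|$, $t=|G_1|$, $\Omega=G_0\cap(G_1+\mu)$ and $\omega=|\Omega|$. We may assume that $t$ is large and $\omega\ge h^{2/3}t^{1/7}$. In particular, $t\le h^{7/3}$.

For a triple $\mathbf y$ of distinct elements of $G_0$ define the M\"obius transformation
$$\phi_{\mathbf y}(x)=\frac{(y_2-y_3)(xy_1-\mu)}{(y_2-y_1)(xy_3-\mu)},\qquad\text{so that}\qquad
1-\phi_{\mathbf y}(x)=\frac{(y_3-y_1)(xy_2-\mu)}{(y_2-y_1)(xy_3-\mu)}.$$
It sends $\mu/y_1,\mu/y_2,\mu/y_3$ to $0,1,\infty$, and $\phi_{x\mathbf y}(1)=\phi_{\mathbf y}(x)$.

Form a bipartite graph. One side consists of the orbits of such triples under multiplication by $G_0$; there are at most $h^2$ of them. The other side is $\F_p\setminus\{0,1\}$. Each triple $\mathbf x$ of distinct elements of $\Omega$ gives an edge from its orbit to $\phi_{\mathbf x}(1)$. There are $\gg\omega^3$ edges, and none is repeated because $\phi_{\mathbf y}$ is injective. The graph has three properties.

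(a) The pair $(zG_1,(1-z)G_1)$ is the same for all neighbours $z$ of a given orbit. This follows from the formulas above.

(b) An orbit has $O(h^{2/3})$ common neighbours with every other orbit, with at most one exception. Indeed, a common neighbour of the orbits of $\mathbf y$ and $\mathbf y'$ gives $x\in G_0$ with $g(x)\in G_0$, where $g=\phi_{\mathbf y'}^{-1}\phi_{\mathbf y}$. By Theorem \ref{t:CZ} we need only consider $g=cx^{\pm1}$. Since $g(\mu/y_i)=\mu/y_i'$, the triple $\mathbf y'$ then lies in the orbit of $\mathbf y$ or of $\mathbf y^{-1}$.

(c) $\sum_z\deg(z)^2\lesssim\omega^4$. Indeed, $\phi_{\mathbf x}(1)=(\xi_3-\xi_2)/(\xi_1-\xi_2)$ with $\xi_i=1/(x_i-\mu)$, and Lemma \ref{l:T} applies.

Choose $D$ such that the vertices $z$ of degree in $[D,2D)$ carry $I\gtrsim\omega^3$ edges. By (c), $D\lesssim\omega$. Call an orbit rich if its degree is at least $n=\lceil I/(2h^2)\rceil$. At least half of these $I$ edges end in rich orbits. Hence $\gg I/D$ vertices $z$ are adjacent to at least $D/4$ rich orbits.

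Fix such a $z$, adjacent to $q\ge D/4$ rich orbits, and select $n$ neighbours of each of them. By (b) and the Cauchy--Schwarz inequality, the union of the selected sets has size $\gg(qn)^2/(qn+q^2h^{2/3})$. By (a),
$$N(zG_1,(1-z)G_1)\ge\nu:=\max\{n,\;c\min(Dn,\,n^2h^{-2/3})\}$$
with an absolute $c>0$. Since $\nu\ge n\gtrsim t^{3/7}$ is large, (\ref{H1}) shows that $O(t^2/\nu^3)$ pairs of cosets have $N\ge\nu$, and that they account for $O(t^2/\nu^2)$ elements $z$. Therefore
$$\omega^3/D\lesssim t^2(Dn)^{-2}+t^2h^{4/3}n^{-4}.$$
As $1\le D\lesssim\omega$ and $n\gtrsim\omega^3/h^2$, we get
$$\omega\lesssim h^{4/9}t^{2/9}+h^{2/3}t^{1/7}.$$
The second term is the larger one for $t\le h^{7/3}$.
\end{proof}

\section{Stepanov's method in $\Z/p^2\Z$}\label{s:step}

In this section $\G$ is Heilbronn's subgroup and $t=p-1$. As in \cite{H}, put $f(X)=\sum_{j=1}^{p-1}X^j/j\in\F_p[X]$. Then
$$x^p+(1-x)^p\equiv1-pf(x)\pmod{p^2},\qquad X(1-X)f'(X)=X-X^p .$$
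The cosets are $(1+pu)\G$ with $u\in\F_p$. The solutions of $\alpha+\beta=1+pw$ with $\alpha\in(1+pu)\G$ and $\beta\in(1+pv)\G$ correspond, through $x=\alpha\bmod p$, to the solutions $x\ne0,1$ of
\begin{equation}\label{line}
ux+v(1-x)-f(x)=w .
\end{equation}

\begin{lemma}\label{l:step}
Let $\mathcal L$ be a set of $L\ge1$ polynomials over $\F_p$ of degree at most one, and put
$$K_w=\{x\in\F_p:\ell(x)-f(x)=w\text{ for some }\ell\in\mathcal L\}.$$
For $k\ge1$, the set $\mathcal W$ of those $w\in\F_p$ with $|K_w|\ge k$ has size $O(p^2L^2/k^3)$.
\end{lemma}

\begin{proof}
Since $\sum_w|K_w|\le pL$, we have $|\mathcal W|\le pL/k$. This suffices if $k^2\le1000pL$. So assume $1000pL<k^2\le p^2$. Put $M=\lfloor k/3\rfloor$ and $J=\lceil2pL/M\rceil$. Then $M<p$ and $J\le9pL/k\le M/2$.

\emph{The auxiliary polynomial.} There is a nonzero $\Phi\in\F_p[X,Z,Y]$, of degree less than $M$ in $X$ and of total degree at most $J$ in $Z,Y$, such that
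\begin{equation}\label{van}
\Phi\big(X,X^p,\ell(X^p)-f(X)\big)=0\qquad(\ell\in\mathcal L)
\end{equation}
identically. Indeed, there are $M(J+1)(J+2)/2$ unknowns and at most $Lp(J+1)$ linear conditions.

Under the substitution in (\ref{van}), the derivation
$$\mathcal D=X(1-X)\partial_X+(Z-X)\partial_Y$$
becomes $X(1-X)\,d/dX$. So every $\mathcal D^j\Phi$ satisfies (\ref{van}), and $(\mathcal D^j\Phi)(X,X,w)$ vanishes on $K_w$. For $j<M$ this polynomial has degree less than $2M+J<k$. Hence, identically in $X$,
\begin{equation}\label{van2}
(\mathcal D^j\Phi)(X,X,w)=0\qquad(j<M,\ w\in\mathcal W).
\end{equation}

\emph{Contact with an arc.} Let $F$ be an algebraic closure of $\F_p(X)$. Put $\epsilon=Z-X$, and let $\ord$ denote the order of vanishing in $\epsilon$ on $F[Z]$. Define
$$\psi=-\sum_{j=2}^M\frac{c_j\epsilon^j}{j(j-1)},\qquad c_j=\frac{(-1)^j}{X^{j-1}}+\frac1{(1-X)^{j-1}} .$$
From $c_j'=(j-1)c_{j+1}$ and the expansion of $1/Z+1/(1-Z)$ we obtain
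\begin{equation}\label{psi}
X(1-X)\partial_X\psi\equiv Z-X\pmod{\epsilon^M},\qquad
Z(1-Z)\partial_Z^2\psi\equiv-1\pmod{\epsilon^{M-1}}.
\end{equation}
Write $G_w$ for the result of substituting $Y=w+\psi$ in a polynomial $G$. The first congruence gives $(\mathcal DG)_w\equiv X(1-X)\partial_X(G_w)\pmod{\epsilon^M}$. Thus $\mathcal D$ lowers $\ord G_w$ by exactly one whenever $0<\ord G_w<M$. By (\ref{van2}),
\begin{equation}\label{contact}
\ord\Phi_w\ge M\qquad(w\in\mathcal W).
\end{equation}

\emph{Counting contacts.} Factor $\Phi$ in $F[Z,Y]$. The factors not involving $Y$ contribute at most $J\le M/2$ to (\ref{contact}). Let $P$ be any other irreducible factor, of degree $e$, and put $\nu_w=\min(M,\ord P_w)$. We claim that
\begin{equation}\label{bez}
\sum_{w\in\mathcal W}\nu_w\le5e^2 .
\end{equation}
With the subscripts $Z,Y$ denoting partial derivatives, put
$$Q=Z(1-Z)\big(P_{ZZ}P_Y^2-2P_{ZY}P_ZP_Y+P_{YY}P_Z^2\big)-P_Y^3 .$$
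Then $\deg Q\le3e$.

Suppose that $P$ divides $Q$. The degree $e'$ of $P$ in $Y$ satisfies $0<e'<p$, so a root $y$ of $P$ is separable over $F(Z)$. Implicit differentiation gives $y''=-1/(Z(1-Z))$. Taking traces, we find that $-e'/(Z(1-Z))$ is the derivative of a rational function. This is impossible, since it has a nonzero residue. So $P$ and $Q$ are coprime.

By the chain rule and (\ref{psi}), $Q_w$ is congruent to $Z(1-Z)(P_Y)_w^2\,\partial_Z^2(P_w)$ modulo the ideal $(\partial_Z(P_w),\epsilon^{M-1})$. Hence $\ord Q_w\ge\nu_w-2$. The arc $Y=w+\psi$ is smooth, so $P$ and $Q$ have intersection multiplicity at least $\nu_w-2$ at the point $(Z,Y)=(X,w)$. At most $e$ values of $w$ have $\nu_w>0$, since they are roots of the nonzero polynomial $P|_{Z=X}$. B\'ezout's theorem now gives (\ref{bez}).

Summing (\ref{bez}) over the factors, with multiplicity, we get $|\mathcal W|M/2\le5J^2$. The lemma follows.
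\end{proof}

\begin{proposition}\label{p:heil}
Heilbronn's subgroup satisfies (\ref{H1}) and (\ref{H2}).
\end{proposition}

\begin{proof}
Take $L$ pairs $(u,v)$ and $m$ values of $w$. It suffices to show that (\ref{line}) has $O((pLm)^{2/3}+Lm)$ solutions in total. Then $m=1$, $w=0$ gives (\ref{H1}), and $L=s^2$ gives (\ref{H2}).

For fixed $(x,w)$, equation (\ref{line}) defines a line in the $(u,v)$-plane, and different pairs $(x,w)$ give different lines. Let $\mathcal L$ consist of the polynomials $uX+v(1-X)$. Only the lines with $x\in K_w$ contain one of our points. Their number is at most $pm$, and by Lemma \ref{l:step} it is also
$$\ll\sum_{j\le m}(pL)^{2/3}j^{-1/3}\ll(pLm)^{2/3}.$$
Apply Theorem \ref{t:ST}. Use the second bound for the term equal to the number of lines, and the first bound elsewhere.
\end{proof}

Earlier estimates of this kind, with at least one of the three cosets fixed, are in \cite{HK}, \cite{SSV} and \cite[Lemma 11]{PT}.

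\section{On Heilbronn's exponential sum}

From now on $\G$ is either Heilbronn's subgroup, or a subgroup of $\F_p^*$ of order at most $2\sqrt p$ containing $-1$. This covers Theorem \ref{t:main}, since we may replace $\G$ by $\pm\G$. Put $t=|\G|$. In both cases $-1\in\G$, distinct elements of $\G$ are distinct modulo $p$, and (\ref{H1}) and (\ref{H2}) hold.

For a unit $z$ we have $r(z)=N(z^{-1}\G,z^{-1}\G)$. This is also the number of $\gamma\in\G$ with $1-\gamma\in z\G$. Let $r_1\ge r_2\ge\dots$ be the values of $r$ on the cosets. Their sum is $t-1$, so (\ref{H1}) gives
\begin{equation}\label{rj}
r_j\ll t^{2/3}j^{-1/3}.
\end{equation}
Put
$$A=\sum_jr_j^2=\sum_{\gamma\in\G\setminus\{1\}}r(1-\gamma),\qquad\text{so that}\qquad\E(\G)=t^2+tA .$$
For $V\subseteq\G\setminus\{1\}$, let $m(V)$ be the number of cosets that meet $1-V$.

The next lemma is a form of the triangle count behind the exponent $5/3$ for difference sets in \cite{SV,MRSS}.

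\begin{lemma}\label{l:tri}
For $V,V'\subseteq\G\setminus\{1\}$,
$$|\{(x,y)\in V^2:x/y\in V'\}|\ll t^{4/3}m(V)^{2/3}m(V')^{1/3}.$$
\end{lemma}

\begin{proof}
Put $L=m(V)^2m(V')$. We may assume $L\le t^2$. Given $(x,y)$, let $z=(1-x)/(y-x)$ and $z'=yz$. Then $1-z=(y-1)/(y-x)$ and $1-z'=x(1-z)$. So $(z,z')$ determines $(x,y)$. Moreover, $z$ and $z'$ are counted by the same $N(U,U')$, and there are at most $L$ possibilities for the pair $(U,U')$. By (\ref{H1}), the $j$th largest value of $N$ is $O(t^{2/3}j^{-1/3}+1)$. Summing the squares over $j\le L$ gives the result.
\end{proof}

Suppose that the matrix $(\kappa(x/y))_{x,y\in\G}$ is positive semidefinite. The constant function is an eigenvector, so
\begin{equation}\label{psd}
\sum_{x,y\in V}\kappa(x/y)\ge\frac{|V|^2}t\sum_{\gamma\in\G}\kappa(\gamma)\qquad(V\subseteq\G).
\end{equation}

\begin{lemma}\label{l:eig}
For $V\subseteq\G\setminus\{1\}$ we have $A|V|^2\lesssim t^3m(V)^{2/3}$.
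\end{lemma}

\begin{proof}
Apply (\ref{psd}) to the Gram matrix $\kappa(x/y)=r(x-y)=|(\G+x)\cap(\G+y)|$. The right side is at least $A|V|^2/t$. The diagonal contributes $t|V|\ll t^{5/3}m(V)^{2/3}$, by (\ref{rj}). There are $O(t^2/\D^3)$ cosets on which $\D\le r<2\D$. So by Lemma \ref{l:tri} each dyadic $\D$ contributes $O(t^2m(V)^{2/3})$ off the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We must show that $A\lesssim t^{103/72}$. Assume that $t$ is large and
\begin{equation}\label{big}
A\ge t^{103/72}.
\end{equation}

\emph{Step 1. The graph and its blocks.} Choose $\D$ so that the $s$ cosets on which $\D\le r<2\D$ satisfy $A\lesssim s\D^2$. Let $S$ be their union, and put
$$R=\{\gamma\in\G:1-\gamma\in S\},\qquad n=|R|\asymp s\D .$$
By (\ref{rj}),
\begin{equation}\label{cube}
s\D^3\ll t^2,
\end{equation}
whence $A^3\lesssim st^4$. Lemma \ref{l:eig} with $V=R$ gives $As^{4/3}\D^2\lesssim t^3$, whence $A^7\lesssim t^9\D^2$. Together with (\ref{big}) and $s\D\le t$, this yields
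\begin{equation}\label{par}
\D^2\gtrsim t^{73/72},\qquad t^{7/24}\lesssim s\le t^{1/2}.
\end{equation}

Let $W$ be a union of $m\le t$ cosets. By (\ref{H2}), the $j$th largest value of $S*S$ on the cosets is $O(t^{2/3}s^{4/3}j^{-1/3}+s^2)$. For $j\le t$ the first term dominates, because $s\le t^{1/2}$. Therefore
\begin{equation}\label{SS}
\sum_{z\in W}(S*S)(z)\ll t^{5/3}s^{4/3}m^{2/3},\qquad
\sum_{z\in W}(S*S)(z)^2\ll t^{7/3}s^{8/3}m^{1/3}.
\end{equation}

Join $a,b\in\G$ when $a-b\in S$, that is, when $a/b\in R$. Then $b$ and $c$ have $\tau(c/b)$ common neighbours, where $\tau(\gamma)=|R\cap\gamma R|$. The matrix $\tau(x/y)=|xR\cap yR|$ is positive semidefinite, and $\sum_\gamma\tau(\gamma)=n^2$.

Split the set $\{\gamma\ne1:\tau(\gamma)>0\}$ according to the dyadic size of $\tau$. Split each part again according to the dyadic number of its elements for which $1-\gamma$ lies in the same coset. We obtain $O(\log^2t)$ sets, which we call \emph{blocks}. A block $V$ has parameters $T$, $d$ and $m=m(V)$ with the following meaning: $T\le\tau<2T$ on $V$, and each coset meeting $1-V$ contains between $d$ and $2d$ elements of $1-V$. Thus $|V|\asymp md$, and $md^3\ll t^2$ by (\ref{rj}).

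Call a block \emph{heavy} if $T|V|\ge n^2t^{-1/80}$. Define
\begin{equation}\label{YK}
Y=\max\Big\{t^{16/9},\ \max_{V\text{ a block}}|V|^2m(V)^{-1/3}\Big\},\qquad
K=t^{8/3}s^{16/3}n^{-12}\,Y .
\end{equation}

\emph{Step 2. Cycles of length four.} We prove that every heavy block satisfies
\begin{equation}\label{Q}
m|V|T^6\lesssim n^{12}K .
\end{equation}
Put $B=T|V|$. Since $n^2\asymp s^2\D^2\gtrsim sA$, it follows from (\ref{big}) and (\ref{par}) that
\begin{equation}\label{mass}
B\gtrsim s^2t^{1+1/720},\qquad B\gtrsim s\,t^{17/12+1/720}.
\end{equation}
Lemma \ref{l:tri}, applied to $R$ and $V$, gives $B\ll t^{4/3}s^{2/3}m^{1/3}$. Hence $m\gtrsim st^{1/4}\gtrsim t^{13/24}$, and so
\begin{equation}\label{d}
d\lesssim t^{11/24}.
\end{equation}

Let $W=(1-V)\G$. For $z\in W$ put $X_z=\{b\in\G:1+z/b\in V\}$. Then $|X_z|\le2d$, and $X_{\gamma z}=\gamma X_z$ for $\gamma\in\G$. Call two tuples of elements of $\G$ \emph{equivalent} if one is an additive translate of the other.

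First consider the paths $(b,a,c)$ with $c/b\in V$. There are at least $tB$ of them. The class of a path is determined by $(a-b,c-a)\in S^2$. So the number of classes is at most $\sum_{z\in W}(S*S)(z)$, which is at most $t^2s^2\le tB/2$ by (\ref{mass}). By the Cauchy--Schwarz inequality and (\ref{SS}), there are
$$\gg\frac{t^2B^2}{t^{5/3}s^{4/3}m^{2/3}}$$
ordered pairs of distinct equivalent paths. Such a pair is determined by $z=c-b\in W$, two distinct elements $b,b+h\in X_z$, and an element $a$ with $a,a+h\in\G$. By (\ref{rj}) there are $O(tm\cdot d^2\cdot t^{2/3})$ choices. Comparing the two bounds and using $B\asymp mdT$, we get
\begin{equation}\label{path}
m^{1/3}T^2\ll t^{4/3}s^{4/3}.
\end{equation}

Now consider the cycles $(b,a,c,a')$ with $c/b\in V$ and $a\ne a'$. As $T\ge B/t$ is large, there are $\gg t|V|T^2$ of them. Each has $\tau(a'/a)>0$. So for some block $V'$, with parameters $m'$ and $d'$, the set $\mathcal C$ of these cycles with $a'/a\in V'$ satisfies
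$$|\mathcal C|\gtrsim t|V|T^2 .$$
Define $W'$ and $X'_{z'}$ from $V'$ as above. The class of a cycle is determined by $z=c-b\in W$ and two representations of $z$ as a sum of two elements of $S$. The same holds for the other diagonal $z'=a'-a\in W'$. By (\ref{SS}), the number $\sigma$ of classes in $\mathcal C$ satisfies
\begin{equation}\label{sigma}
\sigma\ll t^{7/3}s^{8/3}\min(m,m')^{1/3}.
\end{equation}
From (\ref{sigma}), (\ref{path}) and (\ref{mass}),
$$\frac{|\mathcal C|}\sigma\gtrsim\frac{|V|T^4}{t^{8/3}s^4}\ge\frac{B^4}{t^{17/3}s^4}\gtrsim t^{1/180}.$$
So at least half of $\mathcal C$ lies in classes with three or more members. By H\"older's inequality, $\mathcal C$ contains $\gg|\mathcal C|^3/\sigma^2$ ordered triples of distinct equivalent cycles.

We bound the number of these triples from above. Such a triple is determined by $z$, $z'$ and
$$(b,b+h_1,b+h_2)\in X_z^3,\qquad(a,a+h_1,a+h_2)\in (X'_{z'})^3 .$$
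Fix representatives of the cosets, and write $z=\gamma z_0$ and $z'=\gamma'z_0'$ with $\gamma,\gamma'\in\G$. Divide the two triples by $\gamma$ and $\gamma'$ respectively. We obtain triples of distinct elements of $X_{z_0}$ and $X'_{z_0'}$ with the same ratio $h_2/h_1$. They determine $\gamma/\gamma'$, because $h_1$ is a unit. Reduction modulo $p$ is injective on $\G$, and $t\le p$. Hence Lemma \ref{l:T} gives
$$|\mathcal C|^3/\sigma^2\lesssim t\,mm'(dd')^2(1+dd'/t).$$
Insert (\ref{sigma}) with $m'$, and use $md^2\asymp|V|^2/m$. The result is
$$m|V|T^6\lesssim t^{8/3}s^{16/3}\cdot m'^{5/3}d'^2(1+dd'/t).$$
Here $m'^{5/3}d'^2\asymp|V'|^2m'^{-1/3}\le Y$. If $dd'>t$, then $m'\ll t^2/d'^3$ and (\ref{d}) give
$$m'^{5/3}d'^3d/t\ll t^{7/3}d/d'^2\le t^{1/3}d^3\lesssim t^{41/24}\le Y.$$
This proves (\ref{Q}).

\emph{Step 3. The second use of positivity.} We claim that every set $V\subseteq\G\setminus\{1\}$ with $|V|\ge t^{95/96}$ satisfies
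\begin{equation}\label{P}
|V|^9\lesssim t^{12}m(V)^2K .
\end{equation}
Apply (\ref{psd}) with $\kappa=\tau$. The diagonal contributes $|V|n$, which is at most half of $|V|^2n^2/t$ by (\ref{par}). So some block $V_1$, with parameters $T_1$ and $m_1$, satisfies
$$T_1\,|\{(x,y)\in V^2:x/y\in V_1\}|\gtrsim|V|^2n^2/t .$$
Bound the number of pairs first by $|V||V_1|$, and then by Lemma \ref{l:tri}. This gives
$$T_1|V_1|\gtrsim\frac{n^2|V|}t,\qquad T_1^3m_1\gtrsim\frac{n^6|V|^6}{t^7m(V)^2}.$$
By the first inequality, $V_1$ is heavy and $T_1\gtrsim n^2|V|/t^2$. Hence, by (\ref{Q}),
$$n^{12}K\gtrsim(T_1^3m_1)(T_1|V_1|)\,T_1^2\gtrsim\frac{n^{12}|V|^9}{t^{12}m(V)^2},$$
which is (\ref{P}).

\emph{Step 4. Conclusion.} We first show that
\begin{equation}\label{K}
K\gtrsim t^{-13/3}.
\end{equation}
Since $\sum_{\gamma\ne1}\tau(\gamma)=n^2-n$, some block $V$ has $T|V|\gtrsim n^2$. It is heavy, and (\ref{Q}) gives $K\gtrsim m|V|^{-5}$. If $|V|<t^{95/96}$, then Lemma \ref{l:eig} and (\ref{big}) yield
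$$K\gtrsim A^{3/2}t^{-9/2}|V|^{-2}\ge t^{-13/3}.$$
Otherwise (\ref{P}) applies, and
$$K^3\gtrsim\frac{m^2}{|V|^{10}}\cdot\frac{|V|^9}{t^{12}m^2}\ge t^{-13}.$$

Next we show that
\begin{equation}\label{Y}
Y\lesssim t^{5/2}K^{1/6}.
\end{equation}
If $Y=t^{16/9}$, this is (\ref{K}). Otherwise $Y=|V|^2m^{-1/3}>t^{16/9}$ for some block $V$. By Lemma \ref{l:eig}, $Y\lesssim|V|t^{3/2}A^{-1/2}$, so $|V|\gtrsim t^{143/144}$. Thus (\ref{P}) applies, and $Y^6\le t^3|V|^9m^{-2}\lesssim t^{15}K$.

Combining (\ref{YK}), (\ref{Y}) and (\ref{K}), we obtain
$$n^{12}=t^{8/3}s^{16/3}\,Y/K\lesssim t^{31/6}s^{16/3}K^{-5/6}\lesssim t^{79/9}s^{16/3}.$$
Since $n\asymp s\D$, this says that $s^5\D^9\lesssim t^{79/12}$. Multiplying by (\ref{cube}), we get
$$A^6\lesssim s^6\D^{12}\lesssim t^{103/12}.$$
Hence $\E(\G)\lesssim t^{175/72}$.

Finally, for Heilbronn's subgroup, orthogonality gives $\sum_{a\bmod p^2}|S(a)-1|^4=p^2\E(\G)$. The bound for the fourth moment follows.
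\end{proof}

\section{Concluding remarks}

Lemma \ref{l:tri} with $V=V'=\G\setminus\{1\}$ shows that Heilbronn's subgroup satisfies $|\G+\G|\gg p^{5/3}$. By (\ref{line}), the polynomial $f$ therefore takes $\gg p^{2/3}$ values on $\F_p$.

Theorem \ref{t:main} does not improve the known bound $|S(a)|\le p^{5/6+o(1)}$, $p\nmid a$, for an individual sum (see \cite{SSV}). To do so through the fourth moment one would need an energy exponent below $7/3$. Theorem \ref{t:shift} gives nothing new for subgroups of comparable size.

\end{document}
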